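\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Ques}[Def]{Question}
\newtheorem{Clm}[Def]{Claim}
\numberwithin{equation}{section}

\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ran}{\operatorname{ran}}

\title{Weak hypercyclicity without supercyclicity on every Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every separable infinite-dimensional Banach space carries an operator which has a weakly dense orbit but is not hypercyclic, and not even supercyclic. This operator is a compact perturbation of the identity. It comes from a model on a Hilbert space, in which a backward shift is paired successively with infinitely many copies of the Volterra operator. The pairing resembles the cancellation between two branches of the Collatz map which underlies the work of Neklyudov and B\'ehani.
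\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the Banach spaces on which an operator can have a weakly dense orbit without having a dense one. Let $X$ be a separable Banach space over $\mathbf K=\mathbf R$ or $\mathbf C$, and let $A$ be a bounded operator on $X$. The \textit{orbit} and the \textit{projective orbit} of a vector $x$ are the sets
\[
\{A^nx;\ n\geq 0\}\quad\text{and}\quad\{\lambda A^nx;\ \lambda\in\mathbf K,\ n\geq 0\}.
\]
The operator $A$ is \textit{hypercyclic} if some orbit is norm dense, and \textit{supercyclic} if some projective orbit is norm dense. Replacing the norm topology by the weak topology defines \textit{weakly hypercyclic} and \textit{weakly supercyclic} operators.

Let us review what is known about the gap between the two topologies. A general account can be found in \cite[Chapter 10]{bay09}.

Feldman asked whether weak hypercyclicity implies hypercyclicity. Chan and Sanders showed in \cite{cha04} that it does not, by means of a bilateral weighted shift on $\ell^p(\mathbf Z)$, $2\leq p<\infty$. Sanders then gave in \cite{san04} weakly supercyclic operators on a Hilbert space which are not supercyclic, and Bayart and Matheron found unitary ones in \cite{bay06}.

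Chan and Sanders asked whether a shift with the same behaviour as theirs exists on $\ell^p(\mathbf Z)$ for $1\leq p<2$. Shkarin proved in \cite[Theorem 1.6]{shk07} that there is none.

B\`es, Chan and Sanders asked in \cite{bes05} whether a weakly hypercyclic shift can fail to be supercyclic. By \cite[Proposition 1.9 and Theorem 1.6]{shk07}, this happens on $\ell^p(\mathbf Z)$ exactly when $p>2$.

Further examples, among them coanalytic Toeplitz operators, follow from the criteria of \cite{shk12}. These criteria require a dense invariant subspace on which the operator is an isometry for a stronger Hilbertian norm.

All these constructions rely on shifts or isometries, and they depend on the geometry of the space. In contrast, Ansari \cite{ans97} and Bernal-Gonz\'alez \cite{ber99} solved Rolewicz's problem by showing that every separable infinite-dimensional Banach space carries a hypercyclic operator. The questions quoted above thus lead to the following problem: \textit{which separable Banach spaces carry a weakly hypercyclic operator which is not hypercyclic?} To our knowledge this problem has remained unsettled, even for $\ell^1$. A solution valid in every space has to use very few operators, since on the space of Argyros and Haydon \cite{arg11} each operator is a compact perturbation of a multiple of the identity.

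Our approach has a parallel in B\'ehani's study \cite{beh23} of the operator which sends $z^n$ to $z^{n/2}$ for $n$ even and to $z^{(3n+1)/2}$ for $n$ odd. The monomials $z^{6m+4}$ and $z^{2m+1}$ have the same image $z^{3m+2}$. The operator therefore acts as a backward shift on the differences
\[
z^{(6m+4)2^n}-z^{(2m+1)2^n},\quad n\geq 0,
\]
whatever the Collatz orbit of $3m+2$ may be. Neklyudov \cite{nek21} summed these differences into eigenvectors. B\'ehani proved that, together with the eigenvectors carried by the powers of $2$, they span a dense subspace, and he deduced hypercyclicity independently of the Collatz Conjecture.

We use a similar cancellation, but we take the \textit{union} of the subspaces that it produces instead of their \textit{span}. One fixed branch is paired with infinitely many auxiliary branches. The $k$-th pairing gives a proper subspace $\Gamma_k$, which attracts the orbits during the $k$-th period of time. All the subspaces $\Gamma_k$ avoid one fixed ball, and yet their union is weakly dense.

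The first of our two main results carries out this plan on a Hilbert space.

\begin{Thm}\label{intro1}
There is a Hilbert--Schmidt operator $K$ on a separable Hilbert space such that $I+K$ is weakly hypercyclic and not supercyclic.
\end{Thm}

The second one solves the problem stated above.

\begin{Thm}\label{intro2}
On every separable infinite-dimensional Banach space there is a compact operator $C$ such that $I+C$ is weakly hypercyclic and not supercyclic.
\end{Thm}

In particular, weak hypercyclicity and hypercyclicity coincide on a separable Banach space only when its dimension is finite, and the same holds for supercyclicity. Theorem \ref{intro2} also shows that the questions of \cite{cha04} and \cite{bes05} have positive answers on every $\ell^p$, $1\leq p<\infty$, once the operator is not required to be a shift.

Several other ideas in the proof are borrowed. A fresh coordinate is used in each period of time in the construction of $\varepsilon$-hypercyclic operators by Badea, Grivaux and M\"uller \cite{bad10}. Unions of subspaces which are dense in a weak sense occur in Feldman's work \cite{fel12}. The way in which an auxiliary branch follows the fixed one is that of a Luenberger observer in control theory \cite{lue64}. Finally, moving an operator to an arbitrary Banach space through maps with dense range is the usual method for existence theorems (see \cite[Chapter 2]{bay09}). That method is ordinarily applied to nuclear perturbations of the identity. Our auxiliary branches are built from the Volterra operator, which is not nuclear, so we go through Dvoretzky's theorem instead.

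Section 2 describes the pairing of two branches (Proposition \ref{pairing}) and establishes the weak density of the union of the subspaces $\Gamma_k$ in a quantitative form (Theorem \ref{density}). Section 3 recalls the facts that we need from linear dynamics and contains the proofs of Theorems \ref{intro1} and \ref{intro2}. Some questions are raised in Section 4.

\section{Construction of the branches and properties of their differences}

Let $Y=L^2[0,1]$ and let $V$ be the Volterra operator on $Y$, given by $Vg(t)=\int_0^tg(s)\,ds$. It is a Hilbert--Schmidt operator, and we write $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. We first need estimates on the powers of $I-aV$. They are essentially known \cite{all97,tse03}, and we include a short proof.

\begin{Prop}\label{volterra}
For every $a\in(0,1]$ and all integers $n,r\geq 1$,
\[
\|(I-aV)^n\|\leq e\quad\text{and}\quad\|(I-aV)^nV^{2r}\|\leq e\left(\frac r{an}\right)^r.
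\]
In particular $(I-aV)^ng\to 0$ as $n\to+\infty$ for every $g\in Y$.
\end{Prop}

\begin{proof}
We may assume that $\mathbf K=\mathbf C$. Let $E$ be the multiplication by $e^{-t}$ on $Y$, so that $\|E\|\,\|E^{-1}\|=e$, and let $U=EVE^{-1}$. For $g\in Y$, the function $h=Ug$ satisfies $h(0)=0$ and $h'+h=g$. Hence
\[
\Re\langle g,h\rangle=\|h\|^2+\tfrac12|h(1)|^2\geq\|h\|^2,
\]
which gives $\|g-2h\|\leq\|g\|$. Thus $I-2U$ is a contraction. By von Neumann's inequality, every polynomial $p$ satisfies
\[
\|p(V)\|\leq e\,\|p(U)\|\leq e\sup\{|p(z)|;\ |1-2z|\leq 1\}.
\]
On this disk we have $\Re z\geq|z|^2$, so that $|1-az|^2\leq 1-a|z|^2\leq\exp(-a|z|^2)$. The first estimate follows, and the second one comes from
\[
\max_{s\geq 0}\ s^re^{-ans/2}=\left(\frac{2r}{ean}\right)^r\leq\left(\frac r{an}\right)^r.
\]
The last assertion is a consequence of the two estimates, because $V^2$ has dense range.
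\end{proof}

We fix two real $C^\infty$ functions $v$ and $f$ on $[0,1]$. The function $v$ equals $0$ on $[0,1/4]$ and $1$ on $[1/2,1]$. The function $f$ has compact support in $(1/2,1)$ and integral $1$. For all $i,r\geq 0$ we then have
\begin{equation}\label{vf}
Vv^{(i+1)}=v^{(i)},\qquad\langle v^{(i)},f\rangle=\delta_{i,0},\qquad f=(V^*)^{2r}f^{(2r)}.
\end{equation}
We put $c=Vv$.

Next we choose a non-increasing square summable sequence $(w_i)_{i\geq1}$ of positive numbers such that the products $W_i=w_1\cdots w_i$ satisfy
\begin{equation}\label{weights}
W_i\left(\|v^{(i)}\|+(i+1)^{i+1}\|f^{(2i+2)}\|\right)\leq\frac1{i!}\quad\text{for every }i\geq 1.
\end{equation}
It suffices to take each $w_i$ small enough in turn. We set $W_0=1$.

Let $(e_i)_{i\geq 0}$ be the canonical basis of $\ell^2$ and let $\varphi(\xi)=\langle\xi,e_0\rangle$. The fixed branch is the Hilbert--Schmidt backward shift $B$ given by $Be_0=0$ and $Be_i=w_ie_{i-1}$ for $i\geq 1$. Since $\|B^i\|=W_i$ and $w_i\to0$, the operator $B$ is quasinilpotent, and for $n\geq 1$
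\[
\|(I+B)^{-n}\|\leq\sum_{i=0}^\infty\binom{n+i-1}{i}W_i\leq\beta_n,\quad\text{where}\quad\beta_n=\sum_{i=0}^\infty W_in^i<+\infty.
\]
Consequently
\begin{equation}\label{lower}
\|(I+B)^n\xi\|\geq\|\xi\|/\beta_n\quad\text{for every }\xi\in\ell^2\text{ and every }n\geq1.
\end{equation}

\begin{Def}
Let $a\in(0,1]$ and let $D$ be a bounded operator on $Y$. We define an operator $R_{a,D}$ and a linear functional $\psi$ on $\ell^2\oplus Y$ by
\[
R_{a,D}(\xi,g)=\bigl(\xi+B\xi,\ g+Dg+a\varphi(\xi)c\bigr)\quad\text{and}\quad\psi(\xi,g)=\langle g,f\rangle-\varphi(\xi).
\]
We also define $L_a\colon\ell^2\to Y$ by $L_ae_i=W_i(-a)^{-i}v^{(i)}$ for every $i\geq 0$.
\end{Def}

The operator $L_a$ is bounded, because $\sum_i\|L_ae_i\|<+\infty$ by \eqref{weights}.

The operator $R_{a,-aV}-I$ sends both $(e_0,0)$ and $(0,-v)$ to $(0,ac)$. These two vectors play the roles of $z^{6m+4}$ and $z^{2m+1}$. They have the backward orbits $(W_i^{-1}e_i,0)$ and $(0,-(-a)^{-i}v^{(i)})$, $i\geq0$, whose differences span a dense subspace of the graph of $L_a$. We now show that this graph attracts every orbit of $R_{a,-aV}$.

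\begin{Prop}\label{pairing}
Let $a\in(0,1]$ and $(\xi,g)\in\ell^2\oplus Y$, and write $(\xi_n,g_n)=R_{a,-aV}^n(\xi,g)$. Then
\begin{equation}\label{difference}
g_n-L_a\xi_n=(I-aV)^n(g-L_a\xi)\quad\text{for every }n\geq 0.
\end{equation}
Moreover $\beta_n\|\psi\circ R_{a,-aV}^n\|\to 0$ as $n\to+\infty$.
\end{Prop}

\begin{proof}
We start from the identity
\begin{equation}\label{sylvester}
L_aB\xi+aVL_a\xi=a\varphi(\xi)c.
\end{equation}
For $\xi=e_0$ it reads $aVv=ac$. For $\xi=e_i$ with $i\geq1$, its left-hand side is, by \eqref{vf},
\[
W_i(-a)^{1-i}v^{(i-1)}+aW_i(-a)^{-i}v^{(i-1)}=0.
\]
So \eqref{sylvester} holds on $\ell^2$. It yields
\[
g_1-L_a\xi_1=g-aVg+a\varphi(\xi)c-L_a\xi-L_aB\xi=(I-aV)(g-L_a\xi),
\]
and \eqref{difference} follows by iteration.

By \eqref{vf} we have $\langle L_a\xi,f\rangle=\varphi(\xi)$, so that $\psi(\xi,g)=\langle g-L_a\xi,f\rangle$. Hence \eqref{difference} gives
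\[
\|\psi\circ R_{a,-aV}^n\|\leq(1+\|L_a\|)\,\|(I-aV^*)^nf\|.
\]
For each $i\geq 0$, the last formula in \eqref{vf} and Proposition \ref{volterra} with $r=i+1$ show that
\[
\|(I-aV^*)^nf\|\leq e\left(\frac{i+1}{an}\right)^{i+1}\|f^{(2i+2)}\|.
\]
We multiply this inequality by $W_in^i$ and sum over $i$. Using \eqref{weights}, we obtain
\[
\beta_n\|(I-aV^*)^nf\|\leq\frac e{an}\left(\|f''\|+\sum_{i=1}^\infty\frac{a^{-i}}{i!}\right),
\]
which tends to $0$.
\end{proof}

We now allow infinitely many auxiliary branches. Let
\[
H=\ell^2\oplus Y\oplus Y\oplus\cdots
\]
be the Hilbertian sum, whose elements are written $x=(x_0,x_1,x_2,\dots)$. For $k\geq 1$, let $\iota_k\colon Y\to H$ be the inclusion of the $k$-th copy of $Y$. For $k\geq 0$, let $H_k$ be the subspace of all $x$ such that $x_j=0$ for $j>k$. We also fix an increasing sequence of finite-dimensional subspaces $F_k\subset H_{k-1}$, $k\geq 1$, as follows. Given an orthonormal basis of $Y$, the space $F_k$ is spanned by the first $k$ basis vectors of each of the summands numbered $0,\dots,k-1$.

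\begin{Def}
Let $k\geq 1$ and $a_k\in(0,1]$. For $u\in H_{k-1}$ we put $\Lambda_ku=u+\iota_kL_{a_k}u_0$, and we define
\[
\Gamma_k=\Lambda_k(H_{k-1})\quad\text{and}\quad\Omega_k=\bigl\{\Lambda_ku;\ u\in F_k,\ \|u\|\leq k(1+\|L_{a_k}\|)\bigr\}.
\]
\end{Def}

The set $\Omega_k$ is a compact subset of $\Gamma_k$, and it depends only on $k$ and $a_k$. The next result says that these compact sets suffice for weak density, however fast the norms $\|L_{a_k}\|$ grow.

\begin{Thm}\label{density}
Let $(a_k)_{k\geq1}$ be any sequence in $(0,1]$ and let $\mathcal A\subset H$. Suppose that for every $k\geq 1$, each point of $\Omega_k$ is at distance less than $1/k$ from $\mathcal A$. Then $\mathcal A$ is weakly dense in $H$.
\end{Thm}

\begin{proof}
Let $\mathcal U$ be a non-empty weakly open set. It contains a point $y$ of the dense subspace $\bigcup_kF_k$. There are $\varepsilon>0$ and a linear map $\Phi\colon H\to\mathbf K^d$ with $\|\Phi\|\leq1$ such that
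\[
\{x\in H;\ \|\Phi(x-y)\|<\varepsilon\}\subset\mathcal U.
\]

Let $H'=\{x\in H;\ x_0=0\}$. The subspaces $F_k\cap H'$ increase and their union is dense in $H'$. Their images under $\Phi$ form an increasing sequence of subspaces of $\mathbf K^d$, which is therefore eventually equal to $\Phi(H')$. We choose $k_0$ such that $y\in F_{k_0}$ and $\Phi(F_{k_0}\cap H')=\Phi(H')$, and then a linear map $\sigma\colon\Phi(H')\to F_{k_0}\cap H'$ such that $\Phi\sigma$ is the identity of $\Phi(H')$.

For $k\geq k_0$, put
\[
g=\iota_kL_{a_k}y_0\in H'\quad\text{and}\quad u=y-\sigma\Phi g\in F_k.
\]
Since $u_0=y_0$, we have $\Lambda_ku=y-\sigma\Phi g+g$, and hence $\Phi(\Lambda_ku)=\Phi(y)$. Moreover
\[
\|u\|\leq\|y\|\,(1+\|\sigma\|\,\|L_{a_k}\|),
\]
where $y$ and $\sigma$ do not depend on $k$. So $\Lambda_ku\in\Omega_k$ for all large $k$. Take such a $k$ with $1/k<\varepsilon$, and $x\in\mathcal A$ with $\|x-\Lambda_ku\|<1/k$. Then $\|\Phi(x-y)\|=\|\Phi(x-\Lambda_ku)\|<\varepsilon$, so that $x\in\mathcal U$.
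\end{proof}

\section{Linear dynamics of the paired branches}

We shall build an operator on $H$ one branch at a time. During the $k$-th period, the $k$-th branch behaves like $I-a_kV$ and keeps the orbits close to $\Gamma_k$. A very small perturbation then removes this constraint, but only after the next branch has taken over. We deal with a single period first, then with the limit operator, and finally with arbitrary Banach spaces.

\subsection{Hypercyclicity of the finite stages}

An operator $A$ on a separable Banach space is \textit{mixing} if for all non-empty open sets $\mathcal U$ and $\mathcal V$ we have $A^n(\mathcal U)\cap\mathcal V\neq\emptyset$ for every large $n$. By Birkhoff's transitivity theorem \cite[Theorem 1.2]{bay09}, the vectors with a dense orbit under a mixing operator form a dense set. We shall use the following result of Grivaux and Shkarin.

\begin{Thm}[{\cite[Theorem 2.2]{bay09}}]\label{mixing}
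Let $N$ be a bounded operator on a separable Banach space. If the linear span of $\bigcup_{r\geq1}(\ker N^r\cap\ran N^r)$ is dense, then $I+N$ is mixing.
\end{Thm}

This suggests the perturbations of $-aV$ that we should consider.

\begin{Def}
A Hilbert--Schmidt operator $D$ on $Y$ is \textit{admissible} if there is a dense subspace $Y^0$ of $Y$ containing $c$ such that $D(Y^0)=Y^0$ and every vector of $Y^0$ is annihilated by some power of $D$.
\end{Def}

\begin{Prop}\label{admissible}
For every $a\in(0,1]$, the operator $-aV$ is a limit of admissible operators in the Hilbert--Schmidt norm.
\end{Prop}

\begin{proof}
Divide $[0,1]$ into $m$ consecutive intervals $J_1,\dots,J_m$ of equal length. Let $V_m$ be the integral operator whose kernel is the indicator function of $\bigcup_{j<i}J_i\times J_j$. Then $V_m^m=0$ and $\|V-V_m\|_{\HS}^2=1/(2m)$.

Let $E_0$ be the span of $c$ and of the indicator functions of $J_1,\dots,J_m$. The operator $V_m$ maps $E_0$ into itself and vanishes on $E_0^\perp$. Write $E_0^\perp$ as an orthogonal sum of subspaces $E_i$, $i\geq1$, of the same dimension as $E_0$, and choose unitary maps $U_i\colon E_i\to E_{i-1}$. Given $\eta>0$, let $D$ be equal to $-aV_m$ on $E_0$ and to $\eta2^{-i}U_i$ on $E_i$ for $i\geq 1$. Then $D$ is admissible, with $Y^0$ the algebraic sum of the spaces $E_i$, $i\geq 0$, and
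\[
\|D+aV\|_{\HS}\leq(2m)^{-1/2}+\eta\,(\dim E_0)^{1/2}.
\]
It remains to take $m$ large and then $\eta$ small.
\end{proof}

Given $a_1,\dots,a_k\in(0,1]$ and Hilbert--Schmidt operators $D_1,\dots,D_k$ on $Y$, we denote by $T[(a_1,D_1),\dots,(a_k,D_k)]$ the operator on $H$ which sends $x$ to the vector with coordinates
\begin{equation}\label{coordinates}
x_0+Bx_0\quad\text{and}\quad x_j+D_jx_j+a_j\varphi(x_0)c\quad\text{for }1\leq j\leq k,
\end{equation}
the other coordinates being unchanged. The case $k=0$ is allowed. This operator is a Hilbert--Schmidt perturbation of the identity, and it leaves $H_k$ invariant.

\begin{Prop}\label{stage}
Let $k\geq 1$, let $a_1,\dots,a_k\in(0,1]$ and let $D_1,\dots,D_{k-1}$ be admissible. Put
\begin{equation}\label{Tk}
T_k=T[(a_1,D_1),\dots,(a_{k-1},D_{k-1}),(a_k,-a_kV)].
\end{equation}
Then the vectors $u\in H_{k-1}$ whose orbit under $T_k$ contains $\Gamma_k$ in its closure are dense in $H_{k-1}$.
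\end{Prop}

\begin{proof}
Let $M$ be the restriction of $T[(a_1,D_1),\dots,(a_{k-1},D_{k-1})]$ to $H_{k-1}$.

\begin{Clm}\label{claim}
The operator $M$ is mixing.
\end{Clm}

\begin{proof}
Let $N=M-I$, and let $Y^0_j$ be a subspace witnessing that $D_j$ is admissible. Consider the dense subspace $\mathcal D$ of all $x\in H_{k-1}$ such that $x_0$ is finitely supported and $x_j\in Y_j^0$ for $1\leq j<k$. Since $c\in Y_j^0$, we have $N(\mathcal D)\subset\mathcal D$.

Let $x\in\mathcal D$. For large $r$ we have $(N^rx)_0=0$, and from then on $N$ acts as $D_j$ on the $j$-th coordinate. So some power of $N$ annihilates $x$. Next, choose a finitely supported $\xi$ with $B\xi=x_0$ and $\varphi(\xi)=0$, and vectors $g_j\in Y_j^0$ with $D_jg_j=x_j$. Then $N(\xi,g_1,\dots,g_{k-1},0,\dots)=x$, which shows that $N(\mathcal D)=\mathcal D$.

Each vector of $\mathcal D$ thus belongs to $\ker N^r\cap\ran N^r$ for large $r$, and Theorem \ref{mixing} applies.
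\end{proof}

Let $u\in H_{k-1}$. The coordinates $0,\dots,k-1$ of $T_k^nu$ are those of $M^nu$, and the coordinates $0$ and $k$ form the vector $R_{a_k,-a_kV}^n(u_0,0)$. So \eqref{difference} gives
\[
T_k^nu=\Lambda_kM^nu-\iota_k(I-a_kV)^nL_{a_k}u_0.
\]
The last term tends to $0$ by Proposition \ref{volterra}. If the orbit of $u$ under $M$ is dense in $H_{k-1}$, then so is each of its tails, and the closure of the orbit of $u$ under $T_k$ contains $\Lambda_k(H_{k-1})=\Gamma_k$. By Claim \ref{claim}, such vectors $u$ are dense in $H_{k-1}$.
\end{proof}

\subsection{Weak hypercyclicity on a Hilbert space}

The proof of Theorem \ref{intro1} rests on the following lemma. The order of the choices matters in its proof: $D_k$ is chosen only after $a_{k+1}$ and $N_{k+1}$.

\begin{Lem}\label{induction}
There are numbers $a_k\in(0,1]$ and $\rho_k>0$, integers $1\leq N_1<N_2<\cdots$, admissible operators $D_k$ and vectors $z_k\in H_{k-1}$ such that, with $T_k$ defined by \eqref{Tk}, the following properties hold for every $k\geq 1$:
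\begin{enumerate}[(i)]
\item $\beta_n\|\psi\circ R_{a_k,-a_kV}^n\|<1/k$ for every $n\geq N_k$;
\item if $S$ is an operator on $H$ with $\|S-T_k\|\leq\rho_k$ and if $\|z-z_k\|\leq\rho_k$, then each point of $\Omega_k$ is at distance less than $1/k$ from the orbit of $z$ under $S$;
\item $\beta_n\|\psi\circ R_{a_k,D_k}^n\|<1/k$ whenever $N_k\leq n\leq N_{k+1}$;
\item $\|T_{k+1}-T_k\|_{\HS}$, $\|z_{k+1}-z_k\|$ and $\rho_{k+1}$ are all at most $\rho_k/2$.
\end{enumerate}
\end{Lem}

\begin{proof}
We first observe that if the orbit of $z_k$ under $T_k$ contains $\Gamma_k$ in its closure, then (ii) holds for every sufficiently small $\rho_k$. Indeed, the compact set $\Omega_k$ is then covered by finitely many open balls of radius $1/(2k)$ centred at points $T_k^nz_k$, and each map $(S,z)\mapsto S^nz$ is continuous.

Take $a_1=1$. Proposition \ref{pairing} provides $N_1$ satisfying (i). Proposition \ref{stage} and the observation above provide $z_1$ and $\rho_1$ satisfying (ii).

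Suppose that $a_j$, $N_j$, $z_j$, $\rho_j$ have been chosen for $j\leq k$, and $D_j$ for $j<k$. We choose $a_{k+1}\in(0,1]$ such that
\[
a_{k+1}(\|V\|_{\HS}+\|c\|)\leq\rho_k/4.
\]
By Proposition \ref{pairing} there is $N_{k+1}>N_k$ such that (i) holds at rank $k+1$.

Property (iii) now consists of finitely many strict inequalities. They depend continuously on $D_k$, and by (i) they are true when $D_k$ is replaced by $-a_kV$. So Proposition \ref{admissible} provides an admissible operator $D_k$ which satisfies (iii) and $\|D_k+a_kV\|_{\HS}\leq\rho_k/4$.

The operator $T_{k+1}$ is now defined, and
\[
(T_{k+1}-T_k)x=\iota_k(D_k+a_kV)x_k+a_{k+1}\,\iota_{k+1}\bigl(\varphi(x_0)c-Vx_{k+1}\bigr).
\]
Hence $\|T_{k+1}-T_k\|_{\HS}\leq\rho_k/2$. Since $z_k\in H_k$, Proposition \ref{stage} gives a vector $z_{k+1}\in H_k$ within $\rho_k/2$ of $z_k$ whose orbit under $T_{k+1}$ contains $\Gamma_{k+1}$ in its closure. Finally we choose $\rho_{k+1}\leq\rho_k/2$ so small that (ii) holds at rank $k+1$.
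\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
By property (iv) of Lemma \ref{induction}, the operators $T_k-I$ converge in the Hilbert--Schmidt norm to an operator $K$, and the vectors $z_k$ converge to a vector $z$. Put $T=I+K$. For every $k\geq 1$, both $\|T-T_k\|$ and $\|z-z_k\|$ are at most $\sum_{j\geq k}\rho_j/2\leq\rho_k$. By (ii) and Theorem \ref{density}, the orbit of $z$ under $T$ is weakly dense in $H$.

Let us prove that no vector $x\in H$ has a dense projective orbit. The operator $T$ is given by the formulas \eqref{coordinates} for all $j\geq 1$. If $x_0=0$, the projective orbit of $x$ stays in the proper closed subspace $\{y\in H;\ y_0=0\}$. So we suppose that $x_0\neq0$.

For $y\in H$ and $k\geq 1$, put $\psi_k(y)=\psi(y_0,y_k)$. The coordinates $0$ and $k$ of $T^nx$ form the vector $R^n_{a_k,D_k}(x_0,x_k)$. Also $\|T^nx\|\geq\|(I+B)^nx_0\|\geq\|x_0\|/\beta_n$ by \eqref{lower}. It follows from (iii) that
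\begin{equation}\label{angle}
|\psi_k(T^nx)|\leq\frac{\|x\|}{k\beta_n}\leq\frac{\|x\|}{k\|x_0\|}\,\|T^nx\|\quad\text{whenever }N_k\leq n\leq N_{k+1}.
\end{equation}

Let $\mathcal O$ be the open ball of $H$ with centre $(e_0,0,0,\dots)$ and radius $1/(2\|\psi\|)$. Each $\psi_k$ takes the value $-1$ at this centre, and $\|\psi_k\|=\|\psi\|\geq 1$. So every $y\in\mathcal O$ satisfies $|\psi_k(y)|>1/2$ and $\|y\|<3/2$, and therefore
\[
|\psi_k(y)|>\|y\|/3\quad\text{for every }k\geq1.
\]
Choose $k_0\geq3\|x\|/\|x_0\|$. Every $n\geq N_{k_0}$ lies in an interval $[N_k,N_{k+1}]$ with $k\geq k_0$, and \eqref{angle} shows that no scalar multiple of $T^nx$ belongs to $\mathcal O$. The part of the projective orbit of $x$ which lies in $\mathcal O$ is thus contained in finitely many lines, and it is not dense in $\mathcal O$.
\end{proof}

\subsection{Weak hypercyclicity on an arbitrary Banach space}

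We shall use Dvoretzky's theorem in the following form.

\begin{Thm}[{see \cite[Chapter 19]{die95}}]\label{dvoretzky}
For every $m\geq1$, every infinite-dimensional Banach space contains vectors $x_1,\dots,x_m$ such that
\[
\|t\|_2\leq\Bigl\|\sum_{n=1}^mt_nx_n\Bigr\|\leq2\|t\|_2\quad\text{for every }t\in\mathbf K^m.
\]
\end{Thm}

A classical consequence is that a Hilbert--Schmidt operator factors through every infinite-dimensional Banach space \cite[Chapter 19]{die95}. We need the first factor to have dense range, so we give the argument in full.

\begin{Lem}\label{factorization}
Let $X$ be a separable infinite-dimensional Banach space and let $K$ be a Hilbert--Schmidt operator on $H$. There are a compact operator $P\colon H\to X$ with dense range and a bounded operator $Q\colon X\to H$ such that $K=QP$.
\end{Lem}

\begin{proof}
Let $(h_n)_{n\geq1}$ be an orthonormal basis of $H$ made of eigenvectors of $K^*K$, and put $s_n=\|Kh_n\|+2^{-n}$. The sequence $(s_n)$ is square summable. Since the vectors $Kh_n$ are pairwise orthogonal, the formula $K'h_n=Kh_n/s_n$ defines a contraction $K'$ on $H$. It is therefore enough to find a compact $P\colon H\to X$ with dense range and a bounded $Q_0\colon X\to H$ such that $Q_0Ph_n=s_nh_n$ for every $n$, and to take $Q=K'Q_0$.

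Fix a dense sequence $(d_k)_{k\geq1}$ in $X$ and integers $m_1<m_2<\cdots$ such that $\sum_{n>m_k}s_n^2\leq16^{-k}$. We construct a biorthogonal system $(x_n,x_n^*)_{n\geq1}$ in $X\times X^*$ in steps. At any moment, $J$ denotes the finite set of indices already used, and $E=\Span[x_n;\ n\in J]$. Step $k$ has two parts.

In the first part we treat the set $I_k=\{1,\dots,m_k\}\setminus J$. Choose finitely many functionals of norm one such that, for every $u\in E$, one of them has modulus at least $\|u\|/2$ at $u$. Let $Z$ be the intersection of their kernels and of the kernels of the $x_n^*$, $n\in J$. The subspace $Z$ is infinite-dimensional. For $u\in E$ and $y\in Z$ we have $\|u\|\leq2\|u+y\|$, and hence $\|y\|\leq3\|u+y\|$. We pick vectors $x_n\in Z$, $n\in I_k$, as in Theorem \ref{dvoretzky}. For $n\in I_k$, the functional
\[
u+\sum_{j\in I_k}t_jx_j\mapsto t_n\qquad(u\in E)
\]
has norm at most $3$, and we let $x_n^*$ be a Hahn--Banach extension of it to $X$. We then add $I_k$ to $J$. The system is still biorthogonal.

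In the second part we consider $y=d_k-\sum_{j\in J}x_j^*(d_k)x_j$. If $y=0$ we do nothing. Otherwise $y\notin E$, because all the $x_j^*$, $j\in J$, vanish at $y$. So there is $y^*\in X^*$ which vanishes on $E$ and takes the value $1$ at $y/\|y\|$. Since $s_n\to0$, there is an index $n\notin J$ such that $s_n\|y^*\|\leq4^{-k}$. We put $x_n=y/\|y\|$ and $x_n^*=y^*$, and we add $n$ to $J$. The system is again biorthogonal.

After step $k$ we have $\{1,\dots,m_k\}\subset J$ and $d_k\in E$. Let $G_k$ be the set of indices used during this step, so that the sets $G_k$ are disjoint and cover the positive integers. Define finite rank operators by
\[
P_kh=2^{-k}\sum_{n\in G_k}\langle h,h_n\rangle x_n\quad\text{and}\quad Q_kx=2^k\sum_{n\in G_k}s_nx_n^*(x)h_n.
\]
We have $\|P_k\|\leq3\cdot2^{-k}$. For $k\geq2$, all the elements of $I_k$ exceed $m_{k-1}$, so that
\[
\|Q_k\|\leq2^k\bigl(3\cdot4^{-(k-1)}+4^{-k}\bigr)=13\cdot2^{-k}.
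\]
The series $P=\sum_{k\geq1}P_k$ and $Q_0=\sum_{k\geq1}Q_k$ thus converge in norm, and $P$ is compact. By biorthogonality $Q_0Ph_n=s_nh_n$ for every $n$. The range of $P$ contains every $x_n$, hence every $d_k$, so it is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}]
Let $X$ be a separable infinite-dimensional Banach space. Let $T=I+K$ be the operator on $H$ constructed in the proof of Theorem \ref{intro1}, and let $z$ have a weakly dense orbit under $T$. Write $K=QP$ as in Lemma \ref{factorization}. The operator $C=PQ$ is compact on $X$, and $S=I+C$ satisfies
\[
SP=PT\quad\text{and}\quad QS=TQ.
\]
The orbit of $Pz$ under $S$ is the image under $P$ of the orbit of $z$ under $T$. As $P$ is weakly continuous and has dense range, this orbit is weakly dense in $X$.

A continuous functional which vanishes on the range of $K=T-I$ is constant on the orbit of $z$, so it is zero. Hence $K$ has dense range, and so has $Q$. If a vector $x$ had a dense projective orbit under $S$, then $Qx$ would have a dense projective orbit under $T$. This is impossible, so $S$ is not supercyclic.
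\end{proof}

We end this section with a consequence concerning sequences. Following \cite{shk07}, an operator on $X$ is \textit{weakly sequentially supercyclic} if some projective orbit is contained in no proper weakly sequentially closed subset of $X$. In answer to a question of \cite{bay06}, Shkarin gave in \cite{shk07} weakly supercyclic operators without this property on a Hilbert space and on $\ell^p(\mathbf Z)$, $p>2$. A standard compactness argument now yields such operators on every space.

\begin{Cor}
Every separable infinite-dimensional Banach space carries a weakly hypercyclic operator which is not weakly sequentially supercyclic.
\end{Cor}

\begin{proof}
Let $S=I+C$ be given by Theorem \ref{intro2}. Since $S$ is weakly hypercyclic, $C$ has dense range, by the argument used above for $K$. Let $x\in X$, and let $\mathcal F$ be the norm closure of the projective orbit of $Cx$ under $S$. The set $C^{-1}(\mathcal F)$ contains the projective orbit of $x$, because $C$ commutes with $S$. It is weakly sequentially closed, because $C$ is compact. If it were equal to $X$, the closed set $\mathcal F$ would contain the range of $C$, and $S$ would be supercyclic.
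\end{proof}

\section{Open questions}

Our construction leaves several points undecided.

\begin{Ques}
The operator $K$ of Theorem \ref{intro1} is built from the Volterra operator, which is Hilbert--Schmidt but not of trace class. Is there a trace class operator $K$ such that $I+K$ is weakly hypercyclic and not hypercyclic? If so, how fast can its singular values decrease?
\end{Ques}

This question is related to the next one, since Lemma \ref{factorization} has no counterpart for nuclear spaces.

\begin{Ques}
On the space $\mathbf K^{\mathbf N}$ the weak topology coincides with the original one. Does every other separable infinite-dimensional Fr\'echet space carry a weakly hypercyclic operator which is not hypercyclic?
\end{Ques}

Finally, the shift of \cite{cha04} fails to be hypercyclic for a different reason than our operators: none of its non-zero orbits comes close to the origin.

\begin{Ques}
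Does every separable infinite-dimensional Banach space carry a weakly hypercyclic operator $S$ such that $\inf_{n\geq0}\|S^nx\|>0$ for every $x\neq0$?
\end{Ques}

\begin{thebibliography}{99}

\bibitem{all97} G. R. Allan, \textit{Power-bounded elements and radical Banach algebras}, Banach Center Publ. \textbf{38} (1997), 9--16.

\bibitem{ans97} S. I. Ansari, \textit{Existence of hypercyclic operators on topological vector spaces}, J. Funct. Anal. \textbf{148} (1997), 384--390.

\bibitem{arg11} S. A. Argyros and R. G. Haydon, \textit{A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. \textbf{206} (2011), 1--54.

\bibitem{bad10} C. Badea, S. Grivaux and V. M\"uller, \textit{Epsilon-hypercyclic operators}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 1597--1606.

\bibitem{bay06} F. Bayart and \'E. Matheron, \textit{Hyponormal operators, weighted shifts and weak forms of supercyclicity}, Proc. Edinb. Math. Soc. \textbf{49} (2006), 1--15.

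\bibitem{bay09} F. Bayart and \'E. Matheron, \textit{Dynamics of linear operators}, Cambridge Tracts in Mathematics, vol. 179, Cambridge University Press, 2009.

\bibitem{beh23} V. B\'ehani, \textit{Linear dynamics of an operator associated to the Collatz map}, arXiv preprint (2023).

\bibitem{ber99} L. Bernal-Gonz\'alez, \textit{On hypercyclic operators on Banach spaces}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1003--1010.

\bibitem{bes05} J. B\`es, K. C. Chan and R. Sanders, \textit{Every weakly sequentially hypercyclic shift is norm hypercyclic}, Math. Proc. R. Ir. Acad. \textbf{105A} (2005), 79--85.

\bibitem{cha04} K. C. Chan and R. Sanders, \textit{A weakly hypercyclic operator that is not norm hypercyclic}, J. Operator Theory \textbf{52} (2004), 39--59.

\bibitem{die95} J. Diestel, H. Jarchow and A. Tonge, \textit{Absolutely summing operators}, Cambridge Studies in Advanced Mathematics, vol. 43, Cambridge University Press, 1995.

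\bibitem{fel12} N. S. Feldman, \textit{$N$-weakly hypercyclic and $N$-weakly supercyclic operators}, J. Funct. Anal. \textbf{263} (2012), 2255--2299.

\bibitem{lue64} D. G. Luenberger, \textit{Observing the state of a linear system}, IEEE Trans. Military Electronics \textbf{8} (1964), 74--80.

\bibitem{nek21} M. Neklyudov, \textit{Functional analysis approach to the Collatz conjecture}, arXiv:2106.11859 (2021).

\bibitem{san04} R. Sanders, \textit{Weakly supercyclic operators}, J. Math. Anal. Appl. \textbf{292} (2004), 148--159.

\bibitem{shk07} S. Shkarin, \textit{Non-sequential weak supercyclicity and hypercyclicity}, J. Funct. Anal. \textbf{242} (2007), 37--77; arXiv:1209.1462.

\bibitem{shk12} S. Shkarin, \textit{Orbits of coanalytic Toeplitz operators and weak hypercyclicity}, arXiv:1210.3191 (2012).

\bibitem{tse03} D. Tsedenbayar, \textit{On the power boundedness of certain Volterra operator pencils}, Studia Math. \textbf{156} (2003), 59--66.

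\end{thebibliography}

\end{document}
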